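\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, microtype}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\epsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Sporadic solutions]{On the number of sporadic solutions to $\sigma(n)=kn+a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be the sum-of-divisors function. Pollack, Pomerance and Thompson conjectured that $\sigma(n)=kn+a$ has at most $x^{1/2+o(1)}$ sporadic solutions $n\le x$, uniformly for $k\ge1$ and $|a|\le x$. This was known for $|a|\le x^{1/4}$. We prove it for all $a\le x^{7/10}$, including all negative $a$, and also for every $a$ that is not a multiple of $\sigma(m)$ for a $k$-perfect number $m$. In the remaining cases we lower the known exponent from $3/5$ to $4/7$. As a consequence, the number of solutions to $\sigma(n)-n=N$ is the number of Goldbach representations of $N-1$ plus $O(N^{5/7+\eps})$, which improves Pomerance's exponent $3/4$.
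\end{abstract}

\maketitle

\section{Introduction.}

Write $\sigma(n)$ for the sum of the divisors of $n$, and put $s(n)=\sigma(n)-n$. Several classical families of integers are the solution sets of equations
\begin{equation}\label{main}
\sigma(n)=kn+a,
\end{equation}
where $k\ge1$ and $a$ are integers. Taking $a=0$ gives the \emph{$k$-perfect} numbers, taking $k=2$ and $a=\pm1$ gives the quasiperfect and almost perfect numbers, and taking $k=1$ gives the fibers of $s$.

If $m$ is $k$-perfect and $a=\sigma(m)$, then $n=mp$ satisfies \eqref{main} for every prime $p\nmid m$. These solutions are called \emph{regular}, and the others \emph{sporadic}. Let $S(x;k,a)$ be the number of sporadic solutions $n\le x$. Its study goes back to Pomerance \cite{pom75}, and Pollack, Pomerance and Thompson \cite[\S4]{ppt18} proposed the following bound.

\begin{conjecture}\label{conj}
As $x\to\infty$, we have $S(x;k,a)\le x^{1/2+o(1)}$ uniformly for $k\ge1$ and $|a|\le x$.
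\end{conjecture}

Anavi, Pollack and Pomerance \cite{app13} proved this for $|a|\le x^{1/4}$. For unrestricted $a$, it is shown in \cite[\S4]{ppt18} that $S(x;k,a)\le x^{3/5+o(1)}$ for each fixed $k$. We improve both results.

\begin{theorem}\label{sporadic}
Let $\eps>0$ and $x\ge1$. We have
\[
S(x;k,a)\ll x^{1/2+\eps}
\]
in each of the following cases:
\begin{itemize}
\item[(i)] $a\le x^{7/10}$, with no lower bound on $a$;
\item[(ii)] there is no $k$-perfect number $m$ with $\sigma(m)\mid a$.
\end{itemize}
For all $k$ and $a$ we have $S(x;k,a)\ll x^{4/7+\eps}$. The implied constants depend only on $\eps$.
\end{theorem}

The exponent in case (i) is best possible. Indeed, $s(pq)=p+q+1$ for distinct primes $p,q\le x^{1/2}$, so $S(x;1,a)\gg x^{1/2}/(\log x)^2$ for some positive $a\le 2x^{1/2}+1$.

The same identity connects the fibers of $s$ with Goldbach's problem. Let $G(M)$ be the number of pairs of primes $p<q$ with $p+q=M$. Pomerance \cite{pom18} showed that $\#s^{-1}(N)=G(N-1)+O(N^{3/4+\eps})$ for odd $N>1$, while for even $N$ the work of Booker \cite{boo18} gives $\#s^{-1}(N)\ll N^{1/2+\eps}$. We reduce the error term in the odd case.

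\begin{theorem}\label{fiber}
For every $\eps>0$ and every integer $N\ge2$,
\[
\#s^{-1}(N)=G(N-1)+O_\eps(N^{5/7+\eps}).
\]
\end{theorem}

Recall that a divisor $d$ of $n$ is \emph{unitary} if $\gcd(d,n/d)=1$. We derive Theorem \ref{sporadic} from two estimates, in which the implied constants again depend only on $\eps$.

\begin{theorem}\label{sqrt}
For all $k$ and $a$, the number of solutions $n\le x$ to \eqref{main} that have no $k$-perfect unitary divisor is $O(x^{1/2+\eps})$.
\end{theorem}

\begin{theorem}\label{kone}
For all integers $N\ge2$,
\[
\#\{n\le x: s(n)=N\}\ll x^\eps\min\{x^{4/7},\ x^{1/2}+N^{5/7}\}.
\]
\end{theorem}

To see that these suffice, we may suppose that $x$ is large. We may also suppose that
\begin{equation}\label{asize}
0<|a|\le x^3.
\end{equation}
Indeed, when $a=0$ there are $O(x^\eps)$ solutions, by Hornfeck and Wirsing's bound for the multiply perfect numbers \cite{hw57}. When $k>x^2$ there is at most one solution, since the congruence $\sigma(n)\equiv a\pmod k$ determines $\sigma(n)\le x^2$, and hence $n$. When $k\le x^2$, the existence of a solution implies $|a|\le x^3$.

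Now let $n$ be a sporadic solution not counted in Theorem \ref{sqrt}. Then $n=me$, where $m$ is $k$-perfect and $\gcd(m,e)=1$, and \eqref{main} becomes
\[
a=\sigma(m)s(e).
\]
This is impossible in case (ii), and also if $a<0$. Otherwise $m$ is one of the $O(x^\eps)$ divisors of $a$, and $e\le x$ satisfies $s(e)=N$ with $N=a/\sigma(m)\le a$. We have $e\ne1$ because $a\ne0$, and $e$ is not prime because $n$ is sporadic. Thus $N\ge2$, and Theorem \ref{kone} completes the proof of Theorem \ref{sporadic}.

The proof of Theorem \ref{sqrt} combines two observations. The small prime factors of a solution $n$ nearly determine $\sigma(n)/n=k+a/n$, and so confine $n$ to an interval. An observation of this kind is used in \cite{boo18} and \cite[\S2]{ppt18}. The interval grows as $|a|$ shrinks. However, the same small primes must then bring $\sigma(n)/n$ very close to $k$, and this is rare enough to make up exactly for the loss. In Theorem \ref{kone}, the method of \cite{ppt18} is weakest for numbers with five large prime factors. We count those by the determinant method.

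\bigskip

\noindent\textbf{Remark.} We do not prove Conjecture \ref{conj} in full. The argument above reduces it to the case $k=1$ with $a>x^{7/10}$, which remains open.

\bigskip

\noindent\textbf{Notation.} We reserve $p$, $q$ and $\ell$ for primes, write $\Omega(n)$ for the number of prime factors of $n$ with multiplicity, and put $h(n)=\sigma(n)/n$. From now on $x$ is large, $L=(\log x)^3$, and \eqref{asize} holds. We write $A\lesssim B$ if $A\ll x^\eps B$ for every $\eps>0$, with a constant depending only on $\eps$. Thus a nonzero integer of size $x^{O(1)}$ has $\lesssim1$ divisors.

\section{Preliminaries.}

For $n\le x$ we have $h(n)\le 1+\log x\le L$. If $d$ is a unitary divisor of $n$ and every prime factor of $n/d$ is at least $P$, then
\begin{equation}\label{tail}
0\le h(n)-h(d)\le h(n)\Big(1-\prod_{p\mid n/d}(1-1/p)\Big)\le h(n)\sum_{p\mid n/d}\frac1p\le\frac LP.
\end{equation}
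We also need the well-known fact that $h$ is injective on the squarefree numbers.

\begin{lemma}\label{spacing}
If $c\ne c'$ are squarefree, then $|h(c)-h(c')|\ge 1/(cc')$.
\end{lemma}

\begin{proof}
It is enough to show that $h(c)=h(c')$ implies $c=c'$. After cancelling common primes we may take $\gcd(c,c')=1$, so that $c\mid\sigma(c)$ and $c'\mid\sigma(c')$. If $c>1$, its largest prime factor divides $q+1$ for a smaller prime $q\mid c$, which forces $c=6$. Hence $c,c'\in\{1,6\}$, and $h(1)\ne h(6)$.
\end{proof}

\subsection{The $a$-full part.} If $1\le u\le x^3$, then
\begin{equation}\label{support}
\#\{d\le x: p\mid d\implies p\mid u\}\lesssim1,
\end{equation}
since this count is at most $x^\eps\prod_{p\mid u}(1-p^{-\eps})^{-1}\ll_\eps x^\eps\prod_{p\mid u}2$.

Call $f$ \emph{$a$-full} if every prime $p\mid f$ satisfies $p^2\mid f$ or $p\mid a$. Every positive integer has a unique factorization
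\begin{equation}\label{factor}
fp_1\cdots p_r,\qquad f\ \text{$a$-full},\quad p_1<\dots<p_r,\quad p_i\nmid af,
\end{equation}
where $r\ge0$. We call $f$ its \emph{$a$-full part}. Any divisor of $a$ that divides the product \eqref{factor} divides $f$.

\begin{lemma}\label{full}
Let $g$ be a positive divisor of $a$, and let $1\le y\le x$. The number of $a$-full multiples of $g$ up to $y$ is $\lesssim(y/g)^{1/2}$.
\end{lemma}

\begin{proof}
Such a number is $f_1f_2$, where $f_1$ is composed of primes dividing $a$, and $f_2$ is squarefull and coprime to $a$. By \eqref{support} there are $\lesssim1$ choices for $f_1$. As $g\mid f_1$, we have $f_2\le y/g$, which leaves $O((y/g)^{1/2})$ choices for $f_2$.
\end{proof}

\subsection{Solutions with a prescribed divisor.} If $d$ is a unitary divisor of a solution $n$ to \eqref{main}, then $\gcd(d,\sigma(d))$ divides both $n$ and $\sigma(n)$, and therefore divides $a$.

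\begin{lemma}\label{window}
Let $1\le T\le x$ and $P\ge1$, let $d$ be a positive integer, and put
\[
g=\gcd(d,\sigma(d)),\qquad z=\max\{1,T/|a|\},\qquad w=\min\{z,P\}.
\]
The number of solutions $n\in(T/2,T]$ to \eqref{main} such that $d$ is a unitary divisor of $n$ and all prime factors of $n/d$ are at least $P$ is
\[
\lesssim 1+\frac{gTw}{d^2P}.
\]
\end{lemma}

\begin{proof}
Let $n$ and $n'$ be two such solutions. By \eqref{main} and \eqref{tail},
\[
\frac{|a||n-n'|}{T^2}\le\Big|\frac an-\frac a{n'}\Big|=|h(n)-h(n')|\le\frac LP.
\]
Also $k=h(n)-a/n\le L+2|a|/T$. Hence
\[
|\sigma(n)-\sigma(n')|=k|n-n'|\le\Big(\frac{LT}{|a|}+2\Big)\frac{LT}P\le\frac{3L^2Tz}P.
\]
Trivially $|\sigma(n)-\sigma(n')|\le LT$ as well. So the values $\sigma(n)$ lie in an interval of length $3L^2Tw/P$. They satisfy $\sigma(n)\equiv0\pmod{\sigma(d)}$ and $\sigma(n)\equiv a\pmod d$, and so belong to one residue class modulo $d\sigma(d)/g\ge d^2/g$. Finally, $\sigma(n)$ determines $n$.
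\end{proof}

The next lemma is the case $k=1$ of an argument in \cite[\S4]{ppt18}.

\begin{lemma}\label{two}
Let $1<d\le x$ and $1\le N\le x^2$. There are $\lesssim1$ pairs of primes $p,q$ with $s(dpq)=N$.
\end{lemma}

\begin{proof}
If $p\ne q$ and $\gcd(pq,d)=1$, then
\[
\big(s(d)p+\sigma(d)\big)\big(s(d)q+\sigma(d)\big)=s(d)N+d\sigma(d),
\]
and the divisor bound applies. There are $O(\log x)$ primes $p\mid d$. For each of them, either $q\mid d$, or $q$ is determined by $N=s(dp)q+\sigma(dp)$. The case $q\mid d$ is symmetric. Lastly, $s(dp^2)$ is strictly increasing on the primes $p\nmid d$.
\end{proof}

\subsection{Integer points on plane curves.} In \S5 we use the following results. Part (a) is due to Bombieri and Pila \cite{bp89}. Part (b) follows from the bound of Binyamini, Cluckers and Novikov \cite{bcn24} for rational points of bounded height. Part (c) is classical; see \cite[Lemma 3.5]{vw95}.

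\begin{prop}\label{curves}
Let $\Phi\in\bZ[X,Y]$ be absolutely irreducible of degree $\delta$, and let $R\ge3$.
\begin{itemize}
\item[(a)] $\Phi$ has $O_{\delta,\eps}(R^{1/\delta+\eps})$ integer zeros in $[-R,R]^2$.
\item[(b)] $\Phi$ has $O(\delta^2R^{2/\delta}(\log R)^\kappa)$ integer zeros in $[-R,R]^2$, where $\kappa$ and the implied constant are absolute.
\item[(c)] For nonzero integers $\alpha,\beta,\gamma$, the equation $\alpha X^2+\beta Y^2=\gamma$ has $O_\eps(|\alpha\beta\gamma R|^\eps)$ integer solutions in $[-R,R]^2$.
\end{itemize}
\end{prop}

\section{A concentration estimate for $\sigma(n)/n$.}

We now bound how often $h(m)$ is close to $k$. That such an $m$ has closely spaced divisors is an idea from Pomerance's work on Lehmer's problem \cite{pom77}, used again in \cite{app13}. Counting these $m$ by removing a squarefree divisor goes back to work of Erd\H os on primitive abundant numbers \cite{erd35}; see also \cite{avi96}.

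\begin{prop}\label{conc}
Let $g$ be a positive divisor of $a$, let $1\le M\le x$, and let $y\ge1$. The number of multiples $m\le M$ of $g$ that have no $k$-perfect unitary divisor and satisfy $|h(m)-k|\le1/y$ is
\[
\lesssim\frac M{(gy)^{1/2}}.
\]
\end{prop}

\begin{proof}
The $a$-full part $f$ of $m$ is a multiple of $g$. By Lemma \ref{full} and a dyadic decomposition, the sum of $f^{-1/2}$ over all possible $f$ is $\lesssim g^{-1/2}$. So it suffices to show that each $f$ arises from $\lesssim M/(fy)^{1/2}$ values of $m$. When $f>y/2$, this follows from the trivial bound $M/f$.

Suppose that $f\le y/2$. Factor $m$ as in \eqref{factor} and put $m_j=fp_1\cdots p_j$. Since $m_j$ is not $k$-perfect, $|h(m_j)-k|\ge1/m_j$. Whenever $m_j\le y/2$, we therefore have
\[
h(m)-h(m_j)\ge\frac1{m_j}-\frac1y\ge\frac1{2m_j}.
\]
In that case $j<r$, and \eqref{tail} gives
\begin{equation}\label{dense}
p_{j+1}\le 2Lf\,p_1\cdots p_j.
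\end{equation}
In particular there is a least $J$ with $m_J>y/2$. By \eqref{dense} and induction on $j\le J$, the ratio of any two consecutive divisors of $p_1\cdots p_j$ is at most $2Lf$. As $p_1\cdots p_J>y/(2f)\ge1$, this product has a divisor $c$ with
\begin{equation}\label{crange}
\Big(\frac y{2f}\Big)^{1/2}\le c\le L(2fy)^{1/2}.
\end{equation}

We count the $m$ for which $c$ lies in a dyadic interval $[C,2C)$. The cofactor $m/c$ is a multiple of $f$, so it takes at most $M/(fC)$ values. Once it is fixed, $h(c)=h(m)/h(m/c)$ lies in an interval of length at most $2/y$. By Lemma \ref{spacing}, there are then at most $1+8C^2/y$ choices for $c$. By \eqref{crange}, the number of $m$ is at most
\[
\frac M{fC}+\frac{8MC}{fy}\ll\frac{LM}{(fy)^{1/2}}.
\]
There are $O(\log x)$ values of $C$, so the proposition is proved.
\end{proof}

\section{Proof of Theorem \ref{sqrt}.}

Fix $T\in[1,x]$ and put $z=\max\{1,T/|a|\}$. It suffices to show that there are $\lesssim T^{1/2}$ solutions $n\in(T/2,T]$ with no $k$-perfect unitary divisor. Factor such an $n$ as in \eqref{factor}. By Lemma \ref{full} we may assume that $r\ge1$. For $0\le j<r$, set
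\[
d_j=fp_1\cdots p_j,\qquad g_j=\gcd(d_j,\sigma(d_j)),\qquad w_j=\min\{z,p_{j+1}\}.
\]
Both $g_j$ and $w_j$ are nondecreasing in $j$, and $g_j\mid a$. Call $j$ \emph{admissible} if
\[
d_j^2\le Tg_jw_j.
\]

If $0$ is not admissible, then $f^2>Tg_0$. Lemma \ref{window}, with $d=f$ and $P=1$, shows that each such $f$ arises from $\lesssim1$ solutions. By Lemma \ref{full}, this case contributes $\lesssim T^{1/2}$.

Otherwise, let $j$ be the largest admissible index and put $d=d_j$. We sort the solutions according to the value $g=g_j$ and the powers of two $D$ and $P$ for which
\[
D\le d<2D,\qquad P\le p_{j+1}<2P.
\]
There are $\lesssim1$ triples $(g,D,P)$. Fix one, and put $w=\min\{z,P\}$, so that $w\le w_j\le2w$.

\begin{lemma}\label{dcount}
The number of possible $d$ is $\lesssim D/(gw)^{1/2}$, and $D/(gw)^{1/2}\le(2T)^{1/2}$.
\end{lemma}

\begin{proof}
The second assertion holds because $j$ is admissible. If $w\le2L$, the first follows from $g\mid d$. If $w>2L$, then $z=T/|a|$, and by \eqref{tail},
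\[
|h(d)-k|\le\frac{|a|}n+\frac LP\le\frac2z+\frac LP\le\frac{2L}w.
\]
Every unitary divisor of $d$ is a unitary divisor of $n$, so Proposition \ref{conc} applies with $y=w/(2L)$.
\end{proof}

Suppose first that $j=r-1$. Then $n=dp_r$, and \eqref{main} is the linear equation
\[
(\sigma(d)-kd)p_r=a-\sigma(d).
\]
Since $d$ is not $k$-perfect, it determines $p_r$. Lemma \ref{dcount} then gives $\lesssim T^{1/2}$ solutions.

Suppose finally that $j<r-1$. As $j+1$ is not admissible,
\[
4DP>d_{j+1}>(Tg_{j+1}w_{j+1})^{1/2}\ge(Tgw)^{1/2}.
\]
By Lemmas \ref{window} and \ref{dcount}, the number of solutions is
\[
\lesssim\frac D{(gw)^{1/2}}\Big(1+\frac{gTw}{D^2P}\Big)\ll T^{1/2}+\frac{T(gw)^{1/2}}{DP}\ll T^{1/2}.
\]
This proves Theorem \ref{sqrt}. \qed

\section{From $3/5$ to $4/7$.}

It remains to prove Theorems \ref{fiber} and \ref{kone}. We need a substitute for Lemma \ref{two} that treats three primes at once and improves as the coefficients grow.

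\begin{lemma}\label{three}
Let $A,B,W\le x^2$ be positive integers with $A>B$ and $\gcd(A,B)=1$. Let $1\le P_3\le P_2\le P_1\le x$, and put
\[
Q=\max\big\{1,\ (P_1P_2P_3^2/A)^{3/14}\big\}.
\]
The number of solutions to
\begin{equation}\label{surface}
A(X+1)(Y+1)(Z+1)-BXYZ=W
\end{equation}
in positive integers $X\le P_1$, $Y\le P_2$, $Z\le P_3$ is $\lesssim Q^2+QP_1^{1/3}$.
\end{lemma}

We first deduce the two theorems from this lemma.

\subsection{Proof of Theorems \ref{fiber} and \ref{kone}.} Take $k=1$ and $a=N$, where we may assume that $2\le N\le x^2$. We begin by showing that
\begin{equation}\label{fourseven}
\#\{n\le x:s(n)=N\}\lesssim x^{4/7}.
\end{equation}
Every solution $n$ is composite. List its prime factors with multiplicity as $q_1\ge q_2\ge\cdots$, and put $n_0=n/(q_1q_2)$. The first two reductions follow \cite[\S4]{ppt18}.

If $n_0=1$, then $q_2\le x^{1/2}$ determines $n$ in at most two ways. By Lemma \ref{two}, there are $\lesssim x^{4/7}$ solutions with $1<n_0\le x^{4/7}$. So we may assume that $n_0>x^{4/7}$, and hence that $q_1q_2<x^{3/7}$.

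Next, suppose that $n$ has a divisor in $[x^{3/7},x^{4/7}]$, and let $d$ be the unitary divisor of $n$ with the same prime factors. Then $d\ge x^{3/7}$, and by \eqref{support} there are $\lesssim x^{4/7}$ possible $d$. Applying Lemma \ref{window} with $P=1$ in each dyadic range, we find that the number of these solutions is
\[
\lesssim x^{4/7}+\sum_{g\mid N}\ \sum_{\substack{d\ge x^{3/7}\\ g\mid d}}\frac{gx}{d^2}\lesssim x^{4/7}.
\]
So we may assume that $n$ has no divisor in this interval.

Let $i$ be least with $q_3\cdots q_i\ge x^{3/7}$. This product must exceed $x^{4/7}$, so $q_i>x^{1/7}$. We have $i\ge5$, because $q_3q_4\le q_1q_2<x^{3/7}$. Since $q_3q_4q_5\ge q_i^3>x^{3/7}$, in fact $i=5$. Thus
\[
n=dq_3q_4q_5,\qquad q_3q_4q_5>x^{4/7},\qquad 1<d<x^{3/7},\qquad x^{1/7}<q_5\le q_3<x^{3/14}.
\]

We now dispose of repeated primes. If $q_3=q_2$, then $q_3\mid d$. In this case $dq_3$ takes $\lesssim x^{3/7}$ values, and Lemma \ref{two} gives $\lesssim x^{3/7}$ solutions. Also $q_1q_2\ge(q_3q_4q_5)^{2/3}>x^{8/21}$, so $n_0<x^{13/21}$. Only $O(x^{10/21})$ such $n_0$ are divisible by the square of a prime exceeding $x^{1/7}$, and by Lemma \ref{two} they give $\lesssim x^{10/21}$ solutions. We may therefore assume that $q_3,q_4,q_5$ are distinct and do not divide $d$.

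Fix $d$, and let $g=\gcd(d,\sigma(d))$, a divisor of $N$. Then $(q_3,q_4,q_5)$ satisfies \eqref{surface} with
\[
A=\sigma(d)/g,\qquad B=d/g,\qquad W=N/g.
\]
Place $q_3,q_4,q_5$ in dyadic intervals with right endpoints $P_1\ge P_2\ge P_3$. Then
\[
P_1P_2P_3^2\ll(x/d)^{4/3},\qquad A\ge d/g,\qquad P_1^{1/3}\ll x^{1/14},
\]
so that $Q\ll g^{3/14}x^{2/7}d^{-1/2}$. By Lemma \ref{three}, the number of remaining solutions is
\[
\lesssim\sum_{g\mid N}\ \sum_{\substack{d<x^{3/7}\\ g\mid d}}\Big(\frac{g^{3/7}x^{4/7}}d+\frac{g^{3/14}x^{5/14}}{d^{1/2}}\Big)\lesssim x^{4/7}.
\]
This proves \eqref{fourseven}.

Now suppose that $s(n)=N$ and $\Omega(n)=j\ge2$. The largest proper divisor of $n$ is at least $n^{1-1/j}$, so
\[
n\le N^{j/(j-1)}\qquad\text{and}\qquad n_0\le n^{(j-2)/j}.
\]
The solutions with $j\ge5$ are at most $N^{5/4}$, so by \eqref{fourseven} they number $O_\eps(N^{5/7+\eps})$. If $j\in\{3,4\}$, then $1<n_0\le\min\{n^{1/2},N^{2/3}\}$, and Lemma \ref{two} gives $\lesssim\min\{x^{1/2},N^{2/3}\}$ solutions $n\le x$. There are $G(N-1)+O(1)$ solutions with $j=2$, of which $O(x^{1/2})$ are at most $x$. These bounds complete the proof of Theorem \ref{kone}. Taking $x=N^2$, they also give Theorem \ref{fiber}. \qed

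\subsection{Proof of Lemma \ref{three}.} We use Heath-Brown's $p$-adic determinant method \cite{hb02}, in the global form introduced by Salberger \cite{sal23}. That large coefficients strengthen this method is an idea of Ellenberg and Venkatesh \cite{ev05} and Walsh \cite{wal15}. Since \eqref{surface} is linear in each variable, we bound the degree of the auxiliary polynomial in each variable separately.

Put
\[
U=A(X+1)(Y+1)-BXY,\qquad V=W-A(X+1)(Y+1),\qquad F=UZ-V,
\]
so that \eqref{surface} reads $F=0$. The coefficients of $XY$ and $XYZ$ in $F$ are the coprime integers $A$ and $A-B$. The polynomial $U=(A-B)XY+AX+AY+A$ is irreducible, since $(A-B)A\ne A^2$. It does not divide $V$, in which $XY$ and $X$ have the same nonzero coefficient. So $U$ and $V$ are coprime in $\bQ[X,Y]$.

Let $\cZ$ be the set of solutions to be counted. At each point of $\cZ$ we have $0<U\le x^5$, and so $Z=V/U$ is determined by $(X,Y)$. Fix $\eps\in(0,1/2)$, assume that $x$ is large in terms of $\eps$, and put $D=\lceil x^\eps Q\rceil$. Note that $x^\eps\le D\le x^2$.

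\begin{lemma}\label{aux}
There is a polynomial $E\in\bQ[X,Y,Z]$, of degree at most $D$ in each variable, that vanishes on $\cZ$ and is not divisible by $F$.
\end{lemma}

\begin{proof}
Suppose not. Among the polynomials of degree at most $D$ in each variable, those that vanish on $\cZ$ then form a space with basis $\{\mu F\}$, where $\mu$ runs over the $D^3$ monomials of degree at most $D-1$ in each variable. Put $\rho=(D+1)^3-D^3$. We can choose $\rho$ points of $\cZ$ for which the $\rho\times(D+1)^3$ matrix $M$ of monomial values has rank $\rho$. Let $K$ be the $(D+1)^3\times D^3$ matrix whose columns are the coefficient vectors of the $\mu F$. These columns form a basis of the kernel of $M$.

By the duality between the Pl\"ucker coordinates of a subspace and those of its orthogonal complement, there is a rational $\lambda>0$ with
\begin{equation}\label{dual}
|\det M_I|=\lambda|\det K_{I^c}|
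\end{equation}
for every set $I$ of $\rho$ monomials. Here $M_I$ consists of the columns of $M$ indexed by $I$, and $K_{I^c}$ of the rows of $K$ indexed by the other monomials. For each prime $\ell$, the polynomial $F$ is nonzero modulo $\ell$, so multiplication by $F$ is injective modulo $\ell$. The maximal minors of $K$ therefore have no common factor, and $\lambda$ is the greatest common divisor of the integers $\det M_I$.

We first bound $\lambda$ from above. Take $I^c=\{XY\mu\}$, and give the monomial $X^uY^vZ^t$ the weight $u+v-t$. Then $XY$ is the only monomial of $F$ of greatest weight. If the $\mu$ are ordered by weight, $K_{I^c}$ is triangular, with every diagonal entry equal to $A$. The exponents of $Z$ in the monomials of $I$ add up to
\[
\tfrac12D(D+1)^3-\tfrac12(D-1)D^3=2D^3+O(D^2),
\]
and the corresponding sums for $X$ and for $Y$ are smaller by $D^3$. Hence
\[
\lambda A^{D^3}=|\det M_I|\le\rho!\,(P_1P_2P_3^2)^{D^3}x^{O(D^2)}.
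\]
As $P_1P_2P_3^2/A\le Q^{14/3}\le D^{14/3}$, we obtain
\begin{equation}\label{upper}
\log\lambda\le\tfrac{14}3D^3\log D+O(D^2\log x).
\end{equation}

For a lower bound, let $\ell\le D$ be prime, and let $b_\ell$ be the number of chosen points at which $\ell\mid U$. Sort the other $\rho-b_\ell$ points into at most $\ell^2$ classes according to $(X,Y)$ modulo $\ell$. On the class of $(X_0,Y_0)$, the function $Z=V/U$ is a power series in $X-X_0$ and $Y-Y_0$ with $\ell$-adic integer coefficients. So the rows of $M$ belonging to this class have the form
\[
\sum_{u,v\ge0}(X-X_0)^u(Y-Y_0)^v\,\mathbf c_{u,v},
\]
where the $\mathbf c_{u,v}$ are vectors of $\ell$-adic integers depending only on the class. Expand any $\det M_I$ multilinearly in these rows. A term vanishes unless the pairs $(u,v)$ that it uses within each class are distinct. The $i$th smallest value of $u+v$ over all pairs is at least $\sqrt{2i}-2$. A class of $t$ points therefore contributes at least $\frac{2\sqrt2}3t^{3/2}-2t$ to the $\ell$-adic valuation of each term. By convexity, the exponent of $\ell$ in $\lambda$ is at least
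\[
\frac{2\sqrt2}3\cdot\frac{(\rho-b_\ell)^{3/2}}\ell-2\rho\ \ge\ \frac{2\sqrt2}3\cdot\frac{\rho^{3/2}}\ell-\frac{\sqrt{2\rho}\,b_\ell}\ell-2\rho.
\]
At each chosen point, $\sum_{\ell\mid U}(\log\ell)/\ell\ll\log\log x$. Thus $\sum_\ell b_\ell(\log\ell)/\ell\ll\rho\log\log x$. We multiply the last display by $\log\ell$ and sum over $\ell\le D$. Since $3D^2\le\rho\le7D^2$, the estimates of Mertens and Chebyshev give
\begin{equation}\label{lower}
\log\lambda\ge2\sqrt6\,D^3\log D-O(D^3\log\log x).
\end{equation}
But $2\sqrt6>14/3$ and $D\ge x^\eps$, so \eqref{upper} and \eqref{lower} are incompatible for large $x$.
\end{proof}

With $E$ as in Lemma \ref{aux}, put
\[
H(X,Y)=U^DE(X,Y,V/U).
\]
This is a polynomial of total degree at most $4D$ that vanishes at $(X,Y)$ for every point of $\cZ$. It is not identically zero. Otherwise $F$ would divide $E$ in $\bQ(X,Y)[Z]$, and hence in $\bQ[X,Y,Z]$ by Gauss's lemma, as $U$ and $V$ are coprime.

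Let $\Phi$ be an irreducible factor of $H$ over $\bQ$, of degree $\delta$. We claim that the number of points of $\cZ$ with $\Phi(X,Y)=0$ is
\begin{equation}\label{percurve}
\ll_\eps x^{2\eps}(\delta^2+P_1^{1/3}).
\end{equation}
Summing this over the factors of $H$ gives
\[
\#\cZ\ll_\eps x^{2\eps}(D^2+DP_1^{1/3})\ll x^{4\eps}(Q^2+QP_1^{1/3}),
\]
which is the assertion of Lemma \ref{three}.

If $\Phi$ is not absolutely irreducible, each of its rational zeros lies on all of its conjugate components, and B\'ezout's theorem allows at most $\delta^2$ such points. So let $\Phi$ be absolutely irreducible. Then \eqref{percurve} follows from Proposition \ref{curves}(b) if $\delta>2/\eps$, and from Proposition \ref{curves}(a) if $3\le\delta\le2/\eps$.

This leaves lines and conics. We may assume that $\Phi$ vanishes at five or more points of $\cZ$. Five such points determine $\Phi$ up to a scalar among the polynomials of degree at most $\delta$. By Cramer's rule, we may therefore take its coefficients to be integers of size $x^{O(1)}$. For an ellipse or a hyperbola, completing the square and applying Proposition \ref{curves}(c) gives $\lesssim1$ points.

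For a line or a parabola, there is a linear form $t$ in $X$ and $Y$, with integer coefficients, such that $X=\xi(t)$ and $Y=\eta(t)$ on the curve. Here $\xi,\eta\in\bQ[t]$ have degree at most $2$ and coefficients of height $x^{O(1)}$, and they are not both constant. (For a line, $t$ is $X$ or $Y$. For a parabola, $t^2$ is proportional to the quadratic part of $\Phi$.) Write
\[
\frac{V(\xi(t),\eta(t))}{U(\xi(t),\eta(t))}=\frac{v(t)}{u(t)},
\]
where $u,v\in\bZ[t]$ are coprime over $\bQ$, of degree at most $4$, with coefficients of size $x^{O(1)}$. At the points being counted, both $t$ and $Z=v(t)/u(t)$ are integers. If $u$ is not constant, then $u(t)$ divides the resultant of $u$ and $v$, a nonzero integer of size $x^{O(1)}$. This again gives $\lesssim1$ points.

Finally, $u$ cannot be constant. If it were, then $\xi$, $\eta$ and $v/u$ would be polynomials satisfying \eqref{surface} identically. Let $c_1,\dots,c_j$, with $0\le j\le2$, be those among them that are constant. These constants are positive, because the curve carries a point of $\cZ$. The product of the leading coefficients of the nonconstant polynomials, multiplied by
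\[
A\prod_{i\le j}(c_i+1)-B\prod_{i\le j}c_i>0,
\]
would then be the coefficient of a positive power of $t$ on the left side of \eqref{surface}. This contradiction proves \eqref{percurve}, and with it Lemma \ref{three}. \qed

\bigskip

\noindent\textbf{Remark.} The exponent $4/7$ is the limit of this argument because of the products of seven primes near $x^{1/7}$. Such numbers have no divisors of size substantially between $x^{3/7}$ and $x^{4/7}$, and Lemma \ref{three} can be applied only after four of the primes have been fixed. To finish the proof of Conjecture \ref{conj}, one would have to treat products of $r$ primes of equal size for every odd $r\ge5$.

\end{document}
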